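\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\pf}{\noindent\textbf{Proof}. }
\newcommand{\eop}{\hfill $\square$\medskip}

\title{Flat tori with an odd nodal count,\\ and the sign symmetry of their eigenfunctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the flat tori which carry a nonconstant Laplace eigenfunction with an odd number of nodal domains. For rectangular two-dimensional tori, this problem was left open by L\'ena (2015), in connection with a question of Hoffmann-Ostenhof. In every dimension, such an eigenfunction exists if and only if an odd number of nonzero vectors of the dual lattice, all of the same length, add up to zero. These tori are exactly the flat tori on which the symmetry conjecture for the volumes of the positive and negative sets fails. In dimension two we list them, and we compute the smallest odd nodal count of each one. In the last section we show that every rational torus of dimension at least three is of this type.
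\end{abstract}

\section{Introduction}\label{S-intro}

Let $\Gamma$ be a lattice in $\R^d$, $d\ge 2$, with dual lattice $\Gamma^*$, and let $\T=\R^d/\Gamma$ be the associated flat torus. The eigenvalues of $-\Delta$ on $\T$ are the numbers $4\pi^2|\xi|^2$, for $\xi\in\Gamma^*$. Throughout the paper, \emph{eigenfunction} means real and nonconstant eigenfunction. We write $\mu(u)$ for the number of nodal domains of $u$, and we call the integers $\mu(u)$ the \emph{nodal counts} of $\T$. If $u$ is an eigenfunction and $N$ a positive integer, then
$$
u_N(x)=u(Nx)
$$
is an eigenfunction with the same distribution of values.

Every positive even number is a nodal count, because $\cos(2\pi k\,\xi\cdot x)$ has $2k$ nodal domains when $\xi\in\Gamma^*$ is primitive. Hoffmann-Ostenhof \cite{HO} asked whether an odd nodal count can occur on one of the tori
$$
\T_\rho=(\R/2\pi\Z)\times(\R/2\pi\rho\Z).
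$$
L\'ena \cite{Len} found an eigenfunction with three nodal domains for $\rho^2=1/3$. His construction gives an odd count whenever $\rho\sqrt{k^2-1}$ is rational for some even $k\ge2$. He also proved that all the counts are even when $\rho^2$ is irrational, and when $\rho^2=\alpha/\beta$ with $\alpha,\beta$ odd and $\alpha+\beta\equiv2 \pmod 4$. At the end of \cite{Len}, he posed the problem of characterizing the values of $\rho$ for which an odd count occurs.

We solve this problem for all flat tori, in all dimensions. By an \emph{odd relation} in $\Gamma^*$ we mean an identity
\begin{equation}\label{E-odd}
\sum_j n_j\xi_j=0,\qquad n_j\in\Z,\qquad \sum_j n_j \text{ odd},
\end{equation}
in which the $\xi_j$ are nonzero vectors of $\Gamma^*$ of the same length. Let $u^\pm=\max(\pm u,0)$.

\begin{theorem}\label{T-1}
Let $\T=\R^d/\Gamma$ be a flat torus.
\begin{enumerate}
\item If $\Gamma^*$ has no odd relation, then for every eigenfunction $u$ there is a vector $\tau$ such that $u(\cdot+\tau)=-u$. In particular $\mu(u)$ is even, and $u$ and $-u$ have the same distribution.
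\item If $\Gamma^*$ has an odd relation, then
\begin{enumerate}
\item some eigenfunction $u$ satisfies $\mu(u_N)\equiv1\pmod N$ for all $N\ge2$, so that $\T$ has infinitely many odd nodal counts;
\item some eigenfunction $u$ satisfies $\vol\{u>0\}\neq\vol\{u<0\}$;
\item some eigenfunction $u$ satisfies $\|u^+\|_p>\|u^-\|_p$ for $p=\infty$ and for all large odd integers $p$.
\end{enumerate}
\end{enumerate}
\end{theorem}

Call a lattice \emph{rational} if the form $|\xi|^2$ on it is a multiple of an integral quadratic form, and call $\T$ rational if $\Gamma^*$ is. On a rational lattice of rank two, $|\xi|^2$ is a positive multiple of a unique primitive integral form, which reads $ax^2+bxy+cy^2$ in a basis. The negative integer $\delta=b^2-4ac$ is the \emph{discriminant} of the lattice. For an integer $v\ge0$, we say that a two-dimensional torus has \emph{level} $v$ if it is rational, and if the discriminant of $\Gamma^*$ is of the form
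\begin{equation}\label{E-level}
\delta=4^v\delta_0,\qquad \delta_0\equiv1\pmod 4 .
\end{equation}
The equilateral torus ($\delta=-3$) has level $0$. The square torus ($\delta=-4$) has no level.

\begin{theorem}\label{T-2}
Let $\T$ be a two-dimensional flat torus.
\begin{enumerate}
\item If $\T$ has no level, its nodal counts are exactly the positive even integers.
\item If $\T$ has level $0$, every integer $n\ge2$ is a nodal count.
\item If $\T$ has level $v\ge1$, its smallest odd nodal count is $2^v+1$.
\end{enumerate}
\end{theorem}

When $\rho^2=\alpha/\beta$ in lowest terms, the torus $\T_\rho$ has $\delta=-4\alpha\beta$. The answer to L\'ena's problem is therefore as follows.

\begin{corollary}\label{C-Lena}
The torus $\T_\rho$ has an odd nodal count if and only if $\rho^2=\alpha/\beta$, with coprime positive integers such that $\alpha\beta=4^jm$, $j\ge0$, $m\equiv3\pmod4$. The smallest odd nodal count is then $2^{j+1}+1$.
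\end{corollary}

Theorem~\ref{T-1} also settles two questions on the signs of eigenfunctions in the class of flat tori. The \emph{symmetry conjecture} \cite[Conjecture~1.1]{MT} asserts that $\vol\{u>0\}/\vol\{u<0\}$ tends to $1$ when the eigenvalue tends to infinity. Jakobson, Nadirashvili and Toth \cite{JNT} asked whether $\|u^+\|_p/\|u^-\|_p$ tends to $1$ for every $1<p<\infty$. By looking at the sequences $u_N$, one sees that each of these properties holds on $\T$ if and only if $\Gamma^*$ has no odd relation.

Both properties were known for the square two-torus \cite{KWY,MT}. The symmetry conjecture was known to fail on the equilateral torus \cite{KWY} and, by a computer-assisted proof, on $\R^d/\Z^d$ for $d\ge3$ \cite{MT}. Section~4 of the arXiv version of \cite{MT} states that the distribution of every eigenfunction is symmetric for every planar lattice. The example of \cite{KWY} shows that a restriction is needed. By Theorems~\ref{T-1} and \ref{T-2}, the statement is true precisely for the tori without a level.

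The argument for Theorem~\ref{T-1}(1) is that of \cite{Len}, and the proof of (2b) uses the arcsine formula as in \cite{KWY}. The main point is (2a). For integral planar lattices, the criterion for the existence of an odd relation goes back to Maehara \cite{Mae}, who phrased it in terms of equilateral polygons. We prove it in the sharper form which Theorem~\ref{T-2} requires.\medskip

In Section~\ref{S-GF}, we set up the notation and prove the parts of Theorem~\ref{T-1} other than (2a). In Section~\ref{S-CZ}, we describe the eigenfunctions at which the nodal pattern can change. Assertion (2a) is proved in Section~\ref{S-ODD}, and Theorem~\ref{T-2} in Section~\ref{S-2D}. Section~\ref{S-HD} deals with rational tori of higher dimension.

\section{The geometric framework}\label{S-GF}

\subsection{Shells and antiperiods}

Write $e(t)=\exp(2i\pi t)$, and normalize the volume of $\T$ to be $1$. A \emph{shell} is a nonempty set $S=-S$ of nonzero vectors of $\Gamma^*$, all of the same length. We do not require that it contain all the vectors of this length. Let $\cE_S$ be the space of real trigonometric polynomials with frequencies in $S$, with the $L^2$ inner product. It has dimension $\#S$, and its nonzero elements are eigenfunctions. An \emph{antiperiod} of $S$ is a vector $\tau$ such that $e(\xi\cdot\tau)=-1$ for all $\xi\in S$. We say that $S$ is \emph{odd} if there is a relation \eqref{E-odd} with all the $\xi_j$ in $S$.

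\begin{lemma}\label{L-anti}
A shell has an antiperiod if and only if it is not odd. An odd shell contains three pairwise nonparallel vectors.
\end{lemma}

\pf If $\tau$ is an antiperiod and $\sum n_j\xi_j=0$, then $(-1)^{\sum n_j}=1$. Conversely, if $S$ is not odd, then $\sum n_j\xi_j\mapsto(-1)^{\sum n_j}$ is a well defined character of the group generated by $S$. This group is discrete, so it has a basis of linearly independent vectors. Hence the character can be written as $\xi\mapsto e(\xi\cdot\tau)$. Finally, if $\xi$ and $\eta$ are linearly independent, the set $\{\pm\xi,\pm\eta\}$ carries no odd relation. \eop

For $x\in\T$, define $\Phi_x\in\cE_S$ by
$$
\Phi_x(y)=\sum_{\xi\in S}e\big(\xi\cdot(y-x)\big).
$$
Then
\begin{equation}\label{E-Phi}
\langle u,\Phi_x\rangle=u(x)\ \text{ for } u\in\cE_S,\qquad \|\Phi_x\|^2=\#S .
\end{equation}
We have $\Phi_x=-\Phi_y$ if and only if $x-y$ is an antiperiod. If $S$ generates $\Gamma^*$, the map $x\mapsto\Phi_x$ is injective on $\T$.

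\subsection{The distribution of values}

\noindent\textbf{Proof of Theorem~\ref{T-1}(1)}. The frequencies of $u$ form a shell, which has an antiperiod $\tau$. The translation by $\tau$ changes $u$ into $-u$. It preserves the volume, and exchanges the positive and the negative nodal domains. \eop

\noindent\textbf{Proof of Theorem~\ref{T-1}(2b) and (2c)}. Let $S$ be an odd shell. The integral of $\Phi_0^{\,n}$ is the number of $n$-tuples in $S$ with sum zero. An odd relation gives such a tuple of odd length, and we may append pairs $(\xi,-\xi)$ to it. Therefore
\begin{equation}\label{E-mom}
\int_\T\Phi_0^{\,n}\ge0\ \text{ for all } n,\qquad \int_\T\Phi_0^{\,n}>0\ \text{ for all large odd } n .
\end{equation}
Moreover $\max\Phi_0=\#S$, whereas $\min\Phi_0>-\#S$ because there is no antiperiod. This proves (2c), with $u=\Phi_0$.

Let now $u$ be a standard Gaussian vector in $\cE_S$. By \eqref{E-Phi}, the variables $u(x)$ and $u(y)$ have correlation $r=\Phi_0(x-y)/\#S$, so the product of their signs has expectation $\frac2\pi\arcsin r$. On $[-1,1]$ we have the uniformly convergent expansion $\arcsin r=\sum a_kr^{2k+1}$, with all $a_k>0$. It follows from \eqref{E-mom} that
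$$
\mathbb{E}\Big(\int_\T\sgn u\Big)^2=\frac2\pi\sum_{k\ge0}\frac{a_k}{(\#S)^{2k+1}}\int_\T\Phi_0^{\,2k+1}>0 .
$$
Hence $\int_\T\sgn u\neq0$ for some $u\in\cE_S$, which is (2b). \eop

\section{Critical zeros, chambers and walls}\label{S-CZ}

In this section and the next one, $S$ is an odd shell, $\cE=\cE_S$, and $n=\dim\cE$.

A \emph{critical zero} of $u$ is a point at which both $u$ and $du$ vanish. Let $\cZ\subset\cE$ be the closed set of functions which have a critical zero. We call the connected components of $\cE\setminus\cZ$ \emph{chambers}. When $u$ moves in a chamber, the sets $\{u>0\}$ and $\{u<0\}$ move by an isotopy of $\T$. Nodal patterns can thus only change at critical zeros. This principle is used, for instance, in \cite{BeHe} to describe the nodal sets in two-dimensional eigenspaces. Here we need to know what happens at a generic point of $\cZ$. The next lemma is a real form of the classical biduality argument for dual varieties \cite[Chapter~1]{GKZ}.

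\begin{lemma}\label{L-wall}
There is a closed semialgebraic set $\cZ'\subset\cZ$, of dimension at most $n-2$, such that the following properties hold for every $u\in\cZ\setminus\cZ'$.
\begin{enumerate}
\item Near $u$, the set $\cZ$ is a smooth hypersurface of $\cE$.
\item The function $\Phi_x$ is the same for all the critical zeros $x$ of $u$, and it is normal to $\cZ$ at $u$.
\item The Hessian of $u$ is not zero at any critical zero of $u$.
\end{enumerate}
\end{lemma}

\pf A basis of $\Gamma^*$ identifies $\T$ with a product of circles in $\R^{2d}$, on which the elements of $\cE$ and their derivatives are polynomials. The set
$$
\cI=\{(u,x)\in\cE\times\T ~|~ u(x)=0,\ du(x)=0\}
$$
is then algebraic, and $\cZ$ is its image under the projection $\varpi$ onto $\cE$. We use standard facts on semialgebraic sets \cite[Chapters~2 and 9]{BCR}. Such a set is a finite disjoint union of smooth semialgebraic manifolds, and has the same dimension as its closure. If its dimension is at most $k$, it is a smooth $k$-manifold outside a closed semialgebraic subset of dimension less than $k$.

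Split $\cI$ into finitely many connected smooth semialgebraic manifolds. On each of them, the set where $\varpi$ does not have its maximal rank has smaller dimension. By induction on the dimension, we may thus assume that $\varpi$ has constant rank on each piece. If $(\dot u,\dot x)$ is tangent to a piece at $(u,x)$, then differentiating the equations of $\cI$ gives
\begin{equation}\label{E-tan}
\dot u(x)=0,\qquad d\dot u(x)+\operatorname{Hess}u(x)\,\dot x=0 .
\end{equation}
By the first equation, the image of $d\varpi$ lies in the hyperplane $\Phi_x^\perp$. All the ranks are therefore at most $n-1$, and $\dim\cZ\le n-1$. Choose a closed semialgebraic set $\cZ'\subset\cZ$, of dimension at most $n-2$, outside which (1) holds, and which contains the images of all the pieces of rank at most $n-2$.

Let $u\in\cZ\setminus\cZ'$, and let $x$ be any critical zero of $u$. On the piece through $(u,x)$, the image of $d\varpi$ has dimension $n-1$, and it lies both in $T_u\cZ$ and in $\Phi_x^\perp$. These three spaces are equal. Since $\|\Phi_x\|$ is constant, any two critical zeros $x,y$ of $u$ satisfy $\Phi_x=\pm\Phi_y$. The minus sign is excluded because $S$ has no antiperiod. This proves (2).

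If the Hessian of $u$ were zero at $x$, then \eqref{E-tan} would give $d\dot u(x)=0$ for every $\dot u\in\cE$ such that $\dot u(x)=0$. This is false for $\dot u(y)=\sin\big(2\pi\xi\cdot(y-x)\big)$, $\xi\in S$. \eop

We call the points of $\cZ\setminus\cZ'$ \emph{wall points}. For a wall point $u$, we denote by $\nu$ the function $\Phi_x$ of Lemma~\ref{L-wall}(2). By \eqref{E-Phi},
\begin{equation}\label{E-nu}
\nu>0\quad\text{at every critical zero of } u .
\end{equation}
For small $t>0$, the functions $u+t\nu$ and $u-t\nu$ lie on the two sides of $\cZ$. We say that the chambers which contain them are \emph{adjacent}. The set $\cE\setminus\cZ'$ is connected, because $\cZ'$ has codimension at least two. Consequently, any two chambers are joined by a finite chain of adjacent chambers.

Property \eqref{E-nu} implies that only one sign can gain connections when one leaves a wall.

\begin{lemma}\label{L-flow}
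Let $u$ be a wall point. For small $t>0$, an isotopy of $\T$ carries $\{u+t\nu<0\}$ into $\{u<0\}$, and an isotopy of $\T$ carries $\{u-t\nu>0\}$ into $\{u>0\}$.
\end{lemma}

\pf By \eqref{E-nu} and compactness, there are constants $C,\varepsilon>0$ such that the function $g=\nu+C|\nabla u|^2$ is positive on $\{|u|\le\varepsilon\}$. Let $\varphi_t$ be the flow of $C\nabla u$. Uniformly on $\T$,
$$
(u+t\nu)\circ\varphi_t=u+tg+O(t^2).
$$
For small $t>0$, the right-hand side is positive on $\{0\le u\le\varepsilon\}$ and on $\{u\ge\varepsilon\}$. Hence $\varphi_t^{-1}$ maps $\{u+t\nu<0\}$ into $\{u<0\}$. For the second assertion, repeat the argument with $-u$ and the same function $\nu$. \eop

\section{Eigenfunctions with an odd number of nodal domains}\label{S-ODD}

\subsection{The strategy}

Fix $\xi_1\in S$. We look for a function in $\cE$ whose lift to $\R^d$ has exactly one nodal domain on which $\xi_1\cdot x$ is unbounded. This domain will contribute $1$ to $\mu(u_N)$, and the other ones will come in groups of $N$. To find such a function, we start from $\cos(2\pi\xi_1\cdot x)$, which has no domain of this kind, and we cross walls until one appears.

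Identify $\pi_1(\T)$ with $\Gamma$. Let $\cP_+$ (resp.\ $\cP_-$) be the set of $u\in\cE$ such that $\{u>0\}$ (resp.\ $\{u<0\}$) contains a loop whose class $\gamma$ satisfies $\xi_1\cdot\gamma\ne0$. These two sets are open. Each chamber is either contained in $\cP_+$ or disjoint from it, and similarly for $\cP_-$.

\subsection{Crossing the first wall}

\begin{proposition}\label{P-one}
There is a function without critical zeros in $\cP_+\setminus\cP_-$.
\end{proposition}

\pf Choose $\xi_2\in S$ not parallel to $\xi_1$. The functions $f_j=\cos(2\pi\xi_j\cdot x)$ have no critical zeros. The function $f_1$ is not in $\cP_+\cup\cP_-$. The set $\{f_2>0\}$ contains loops in all the classes of $\Gamma\cap\xi_2^\perp$. This group spans $\xi_2^\perp$, so it is not orthogonal to $\xi_1$, and $f_2\in\cP_+$.

There are therefore two adjacent chambers, one disjoint from $\cP_+\cup\cP_-$ and the other contained in it. Let $u$ be a wall point between them. Since $\cP_+\cup\cP_-$ is open, it does not contain $u$. By Lemma~\ref{L-flow},
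$$
u+t\nu\notin\cP_-\quad\text{and}\quad u-t\nu\notin\cP_+
$$
for small $t>0$. One of these two functions belongs to $\cP_+\cup\cP_-$, and hence to exactly one of the sets $\cP_+,\cP_-$. This function, or its opposite, has the required property. \eop

\subsection{Counting the nodal domains}

Let $u$ be given by Proposition~\ref{P-one}, and view it as a $\Gamma$-periodic function on $\R^d$. Let $D\subset\R^d$ be a nodal domain, and let $\Gamma_D$ be its stabilizer in $\Gamma$. The group $\Gamma_D$ consists of the classes of the loops in the image of $D$ in $\T$. As $u$ has no critical zeros, $\overline D/\Gamma_D$ is a compact manifold with boundary. If $\Gamma_D\subset\xi_1^\perp$, the function $\xi_1\cdot x$ is therefore bounded on $D$. Otherwise it is unbounded from above and from below on $D$, and we say that $D$ is \emph{long}. By the choice of $u$, some positive domain is long, and no negative domain is.

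\begin{lemma}\label{L-unique}
The function $u$ has exactly one long nodal domain in $\R^d$.
\end{lemma}

\pf Suppose that $D\ne D'$ are long. Both are positive. Take a path from a point of $D$ to a point of $D'$. Let $z$ be its last point in $\overline D$, and let $\Sigma$ be the connected component of $\{u=0\}$ through $z$. It is a connected smooth hypersurface, closed in $\R^d$. By the Jordan--Brouwer theorem, $\R^d\setminus\Sigma$ has two components, one on each side of $\Sigma$. The positive side of $\Sigma$ is bordered by $D$ alone, and the negative side by a single negative domain. After $z$, the path leaves $\Sigma$ on the negative side, and it does not meet $\Sigma\subset\overline D$ again. Hence $\Sigma$ separates $D$ from $D'$.

On the other hand, $\Sigma$ lies in the closure of a negative domain, so that $|\xi_1\cdot x|\le R$ on $\Sigma$ for some $R$. The half-space $\{\xi_1\cdot x>R\}$ is connected, avoids $\Sigma$, and meets both $D$ and $D'$. This is a contradiction. \eop

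\noindent\textbf{Proof of Theorem~\ref{T-1}(2a)}. The number $\mu(u_N)$ is the number of orbits of $N\Gamma$ on the set of nodal domains of $u$ in $\R^d$. The $\Gamma$-orbit of a domain $D$ splits into $[\Gamma:N\Gamma+\Gamma_D]$ such orbits. The long domain is unique, so its stabilizer is $\Gamma$, and it contributes $1$. For any other domain, $\Gamma_D$ lies in $\Gamma_1=\Gamma\cap\xi_1^\perp$. Since $\Gamma/\Gamma_1\simeq\Z$, the index $[\Gamma:N\Gamma+\Gamma_D]$ is then a multiple of $[\Gamma:N\Gamma+\Gamma_1]=N$.

This shows that $\mu(u_N)\equiv1\pmod N$. As $u_N$ changes sign, $\mu(u_N)\ge N+1$. The even values of $N$ thus give infinitely many odd nodal counts. \eop

\noindent\textbf{Remark}. The space $\cE_S$ itself need not contain a function with an odd nodal count. The six shortest frequencies of the equilateral torus form an odd shell, and by Courant's theorem all the corresponding eigenfunctions have two nodal domains.

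\section{Two-dimensional tori}\label{S-2D}

In this section $d=2$. If $L\subset\Gamma^*$ is a sublattice of index $M$, then $\T$ is a covering of degree $M$ of the torus $\R^2/L^*$.

\subsection{A lower bound for the odd nodal counts}

\begin{lemma}\label{L-disc}
Let $S\subset\Gamma^*$ be an odd shell, and let $L$ be the lattice which it generates. Then $\T$ has a level $v$, and $2^v$ divides $M=[\Gamma^*:L]$.
\end{lemma}

\pf By Lemma~\ref{L-anti}, $S$ contains three pairwise nonparallel vectors. The values of a binary quadratic form at these vectors determine its coefficients, through an invertible linear system with integer entries. The three values of $|\xi|^2$ are equal, so $\T$ is rational.

Let $q$ be the primitive form of $\Gamma^*$, with discriminant $\delta$, and let $g$ be the greatest common divisor of its values on $L$. The primitive form of $L$ is $q_L=q/g$, and its discriminant is
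$$
\delta_L=M^2\delta/g^2 .
$$
Suppose that $\delta_L$ is even. The middle coefficient of $q_L$ is then even, and $q_L$ modulo $2$ is a homomorphism $L\to\Z/2\Z$. It is not zero, since $q_L$ is primitive, and it is constant on the generating set $S$. Hence it equals $1$ on $S$, which contradicts \eqref{E-odd}.

Thus $\delta_L$ is odd, and $\delta_L\equiv1\pmod4$. Let $2^s$ and $2^t$ be the largest powers of $2$ dividing $M$ and $g$ respectively. The identity $M^2\delta=g^2\delta_L$ gives \eqref{E-level}, with $v=t-s$. Since $M\Gamma^*\subset L$ and $q$ is primitive, $g$ divides $M^2$. Therefore $t\le2s$, that is, $v\le s$. \eop

\begin{lemma}\label{L-top}
If $\mu(u)$ is odd, then $u$ has a nodal domain in which every loop is contractible in $\T$.
\end{lemma}

\pf Otherwise, each of the nodal domains $D_1,\dots,D_k$, $k\ge2$, contains a noncontractible simple closed curve $c_j$. These curves are disjoint, so they cut $\T$ into $k$ annuli. Number them cyclically. The annulus between $c_j$ and $c_{j+1}$ meets no nodal domain other than $D_j$ and $D_{j+1}$. Indeed, any other $D_i$ is connected, avoids the boundary of this annulus, and contains the curve $c_i$, which lies outside it. The annulus contains a zero of $u$, because $D_j\ne D_{j+1}$. By the maximum principle, $u$ takes both signs near this zero. So the signs of the $D_j$ alternate, and $k$ is even. \eop

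\begin{proposition}\label{P-lower}
If $\mu(u)$ is odd for some eigenfunction $u$, then $\T$ has a level $v$, and $\mu(u)\ge2^v+1$.
\end{proposition}

\pf The shell of frequencies of $u$ has no antiperiod, so it is odd. Let $L$, $M$ and $v$ be as in Lemma~\ref{L-disc}. The function $u$ is invariant under the group $L^*/\Gamma$, of order $M$. Take a nodal domain as in Lemma~\ref{L-top}, and a connected component $D$ of its preimage in $\R^2$. The stabilizer of $D$ in $\Gamma$ is trivial. So is its stabilizer in $L^*$, because $ML^*\subset\Gamma$. The $M$ translates of the domain in $\T$ are therefore distinct. They all have the same sign, and there is at least one domain of the other sign. Hence $\mu(u)\ge M+1\ge2^v+1$. \eop

\subsection{Odd shells with six elements}

\begin{lemma}\label{L-sub}
If $\T$ has level $v$, then $\Gamma^*$ has a sublattice of index $2^v$ with odd discriminant.
\end{lemma}

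\pf By induction, it suffices to find, when $v\ge1$, a sublattice of index $2$ with discriminant $\delta/4$. In a suitable basis $(e_1,e_2)$, the primitive form is $ax^2+2\beta xy+cy^2$, with $a$ odd and $\beta^2-ac=\delta/4$. Replacing $e_2$ by $e_1+e_2$ changes the parity of $\beta$. Since $\delta/4\equiv0$ or $1\pmod4$, we can arrange that $\beta^2\equiv\delta/4\pmod4$. Then $4$ divides $c$. On the sublattice with basis $(2e_1,e_2)$, the form is four times
$$
ax^2+\beta xy+\tfrac c4\,y^2 ,
$$
which is primitive and has discriminant $\delta/4$. \eop

\begin{lemma}\label{L-three}
Let $L$ be a rational lattice of rank two with odd discriminant $\delta$, and let $K\ge1$. There are vectors $\eta_0,\eta_1,\eta_2\in L$, of the same length, such that
\begin{enumerate}
\item they satisfy an odd relation;
\item they generate $L$;
\item $\eta_0$ is primitive in $L$, and $\eta_1$ is divisible in $L$ by an integer $m\ge K$.
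\end{enumerate}
\end{lemma}

\pf Let $q$ be the primitive form of $L$. For each prime $p$, one of $q(1,0)$, $q(0,1)$, $q(1,1)$ is prime to $p$. By the Chinese remainder theorem, there are infinitely many primitive vectors $e_1$ such that $a=q(e_1)$ is prime to $2\delta$. Choose one for which the integer
$$
m=(a^2-\delta)/4
$$
is at least $K$. The integers $\delta$, $a$, $m$ are pairwise coprime.

Complete $e_1$ into a basis $(e_1,e_2)$, and write $q=ax^2+bxy+cy^2$. The integer $b$ is odd, and it is prime to $a$ because $b^2\equiv\delta\pmod a$. Replacing $e_2$ by $e_2+te_1$ changes $b$ into $b+2at$, and $c$ into $c+bt+at^2$. We can therefore choose $t$ modulo $\delta$, modulo $a$ and modulo $m$ in such a way that the new coefficients satisfy
\begin{equation}\label{E-cong}
b\equiv2a\pmod\delta,\qquad c\equiv1\pmod a,\qquad \frac{a+b}2\equiv0\pmod m .
\end{equation}
In this basis, define
$$
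\eta_0=(c,a),\qquad\eta_1=(c,-a-b),\qquad\eta_2=(-b-c,a).
$$
The form $q$ takes the value $ac(a+b+c)$ at each of these vectors. Put $A=2a+b$ and $C=b+2c$.

(1) We have $\eta_0-\eta_1=(0,A)$ and $\eta_0-\eta_2=(C,0)$. Hence
$$
AC\,\eta_0-cA\,(\eta_0-\eta_2)-aC\,(\eta_0-\eta_1)=0 .
$$
The sum of the coefficients is $AC$, which is odd.

(2) We have $\det(\eta_0,\eta_1)=-cA$ and $\det(\eta_0,\eta_2)=aC$. It suffices to show that these numbers are coprime. Suppose that a prime $p$ divides both. By \eqref{E-cong}, it does not divide both $a$ and $c$. If it divides $c$ and $C$, or $a$ and $A$, then it divides $b$ and $ac$. If it divides $A$ and $C$, then $b^2\equiv4ac\pmod p$. In all cases, $p$ divides $\delta=b^2-4ac$. But the first congruence in \eqref{E-cong} gives $A\equiv4a$ and $4ac\equiv4a^2$ modulo $\delta$. So $cA\equiv4a^2\pmod\delta$, and $cA$ is prime to $\delta$, a contradiction.

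(3) The vector $\eta_0$ is primitive because $a$ and $c$ are coprime. The last congruence in \eqref{E-cong} gives $b^2\equiv a^2\pmod{4m}$. Hence $4ac=b^2-\delta\equiv0\pmod{4m}$, and $m$ divides $c$. It also divides $a+b$, so it divides $\eta_1$. \eop

\subsection{An eigenfunction whose nodal set is a single oval}

The last step in the next proof, the opening of a crossing by a small perturbation, is classical; see \cite{Lew,Len}.

\begin{proposition}\label{P-oval}
Let $L$ be a rational lattice of rank two with odd discriminant. The torus $\R^2/L^*$ carries an eigenfunction which is negative in the interior of a smoothly embedded closed disc, and positive outside this disc.
\end{proposition}

\pf Take $\eta_0,\eta_1,\eta_2$ as in Lemma~\ref{L-three}. They are pairwise nonparallel, by Lemma~\ref{L-anti}. Define
$$
s=2\pi\eta_0\cdot x,\qquad\phi_j=2\pi\eta_j\cdot x,\qquad w=\cos\phi_1+\cos\phi_2,\qquad u=w-2\cos s .
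$$
We study $u$ along the lines parallel to $\eta_0$, parametrized by $s$, and we denote derivatives along these lines by primes. The numbers $\alpha_j=\phi_j'=\eta_j\cdot\eta_0/|\eta_0|^2$ satisfy $|\alpha_j|<1$.

The vector $(w,w')$ is the sum of the two vectors $(\cos\phi_j,-\alpha_j\sin\phi_j)$. Each has norm at most $1$, with equality only when $\sin\phi_j=0$. Therefore
\begin{equation}\label{E-bern}
w^2+w'^2<4\quad\text{unless } w=\pm2 .
\end{equation}
We distinguish three cases.

(i) Let $x$ be a zero of $u$ with $\sin s\ne0$. Then $w=2\cos s$, and \eqref{E-bern} gives $|w'|<2|\sin s|$. Hence $u'=w'+2\sin s$ is not zero, and has the sign of $\sin s$.

(ii) Where $\cos s=-1$, we have $u=w+2>0$. Indeed, a point with $\cos s=-1$ and $w=-2$ would be an antiperiod of the odd shell $\{\pm\eta_0,\pm\eta_1,\pm\eta_2\}$.

(iii) Where $\cos s=1$, we have $u=w-2\le0$. Equality means that $x\in L^*$, because the $\eta_j$ generate $L$. On the line through the origin,
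$$
u=\cos(\alpha_1s)+\cos(\alpha_2s)-2\cos s>0\qquad\text{for } 0<|s|\le\pi .
$$

Since $\eta_0$ is primitive, the set $G=\{\cos s=1\}$ is a single simple closed geodesic of $\R^2/L^*$, through the origin $0$. The lines parallel to $\eta_0$ identify the set $\{\cos s\ne-1\}$ with $G\times\,]-\pi,\pi[$. By (i)--(iii), for each $y\in G\setminus\{0\}$ the function $u(y,\cdot)$ has exactly two zeros $s_-(y)<0<s_+(y)$. They depend smoothly on $y$, and tend to $0$ when $y$ tends to $0$. Thus
$$
\{u<0\}=\{(y,s) ~|~ y\in G\setminus\{0\},\ s_-(y)<s<s_+(y)\}.
$$
This is an open disc. Its closure is a closed disc with two boundary points identified at the origin, and $u$ is positive everywhere else.

The origin is the only critical zero of $u$. At this point $u''=2-\alpha_1^2-\alpha_2^2>0$, and the Hessian has trace zero because $u$ is an eigenfunction which vanishes there. The origin is therefore a nondegenerate saddle. Consider the eigenfunction $u+\varepsilon\cos s$, for small $\varepsilon>0$. By the Morse lemma with parameters, it has the form $XY+\kappa$ near the origin, with $\kappa=\varepsilon+O(\varepsilon^2)>0$. So the two negative sectors become detached. Away from the origin, the nodal set moves by a small isotopy. The function $u+\varepsilon\cos s$ has the required property. \eop

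\subsection{Proof of Theorem~\ref{T-2}}

(1) This follows from Proposition~\ref{P-lower}, since every positive even number is a nodal count.\medskip

\noindent(3) Let $L\subset\Gamma^*$ be the sublattice given by Lemma~\ref{L-sub}. Pull the eigenfunction of Proposition~\ref{P-oval} back to $\T$. The disc lifts to $2^v$ disjoint closed discs, whose complement is connected. We obtain $2^v+1$ nodal domains. This number is odd when $v\ge1$, and by Proposition~\ref{P-lower} no smaller odd count occurs.\medskip

\noindent(2) Let $K\ge1$. Apply Lemma~\ref{L-three} to $L=\Gamma^*$, and Section~\ref{S-CZ} to the odd shell $S=\{\pm\eta_0,\pm\eta_1,\pm\eta_2\}$. Let $u\in\cE_S$ be a wall point. The map $x\mapsto\Phi_x$ is injective, because $S$ generates $\Gamma^*$. By Lemma~\ref{L-wall}(2), $u$ has exactly one critical zero. The Hessian at this point has trace zero, and it is not zero by Lemma~\ref{L-wall}(3). So this point is a nondegenerate saddle.

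When $t$ increases through $0$, one band is therefore attached to the set $\{u+t\nu\ge0\}$, and one band is removed from the set $\{u+t\nu\le0\}$. The number of positive nodal domains decreases by $0$ or $1$, and the number of negative ones increases by $0$ or $1$. Hence the values of $\mu$ on two adjacent chambers differ by at most $1$.

The functions $\cos(2\pi\eta_0\cdot x)$ and $\cos(2\pi\eta_1\cdot x)$ have no critical zeros. The first one has $2$ nodal domains, and the second one has at least $2K$. Along a chain of adjacent chambers which joins them, $\mu$ takes every value between $2$ and $2K$. As $K$ is arbitrary, the proof is complete. \eop

\noindent\textbf{Remark}. For a torus of level $v\ge1$, infinitely many odd counts occur by Theorem~\ref{T-1}. We do not determine whether every odd number larger than $2^v+1$ does.

\section{Rational tori of higher dimension}\label{S-HD}

In dimension at least three, no congruence condition remains.

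\begin{theorem}\label{T-3}
If $\T$ is a rational flat torus of dimension $d\ge3$, then $\Gamma^*$ has an odd relation. Hence $\T$ has infinitely many odd nodal counts, and the symmetry conjecture fails on $\T$. On $\R^d/\Z^d$, $d\ge3$, every integer $n\ge2$ is a nodal count.
\end{theorem}

\pf Let $V$ be a three-dimensional subspace of $\Gamma^*\otimes\Q$. After scaling, $|\xi|^2$ is a rational quadratic form $q$ on $V$. Let $h$ be its Gram determinant in some basis. We use two facts from \cite[Chapter~IV, \S\S1.6 and 2.2]{Ser}. A nondegenerate form of rank four over $\Q_2$ represents zero if its determinant is not a square. A nondegenerate form $q$ represents $c\ne0$ if $q(\xi)-ct^2$ represents zero.

The form $q(\xi)+5ht^2$ has determinant $5h^2$, which is not a square in $\Q_2$. So $q$ represents $-5h$ over $\Q_2$. The square classes of $\Q_2^\times$ are open, and $V$ is dense in $V\otimes\Q_2$. Hence there is $\zeta\in V$ such that $q(\zeta)$ lies in the square class of $-5h$. The determinant of the plane $\zeta^\perp\subset V$ then lies in the square class of $-5$. Rescaling a binary form multiplies its determinant by a square. The discriminant of the planar lattice $\Gamma^*\cap\zeta^\perp$ therefore lies in the square class of $5$, which means that it equals $4^v\delta_0$ with $\delta_0\equiv5\pmod8$. By Lemmas~\ref{L-sub} and \ref{L-three}, this lattice has an odd relation, and Theorem~\ref{T-1}(2) applies to $\T$.

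In $\Z^d$, the vectors $(1,-1,0,\dots,0)$ and $(0,1,-1,0,\dots,0)$ generate a lattice $L$ with discriminant $-3$, and $\Z^d/L$ has no torsion. The orthogonal projection onto the plane spanned by $L$ thus induces a fibration of $\R^d/\Z^d$ over an equilateral torus, with connected fibers. Pulling back by this fibration sends eigenfunctions to eigenfunctions, and preserves the number of nodal domains. The last assertion now follows from Theorem~\ref{T-2}(2). \eop

\noindent\textbf{Remark}. For almost every lattice, two dual vectors of the same length are equal or opposite, and Theorem~\ref{T-1}(1) applies. On the other hand, the tori of level $0$ are dense when $d=2$, and the rational tori are dense when $d\ge3$. Both cases of Theorem~\ref{T-1} therefore occur on dense sets of flat tori, in every dimension $d\ge2$.

\end{document}
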